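# The critical constant for Fourier uniqueness on power lattices in dimension $d\ge2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $1/p+1/q=1$. We consider Schwartz functions on $\mathbb R^d$ that vanish on $\{\delta|n|^{-1/q}n:n\in\mathbb Z^d\}$ and whose Fourier transforms vanish on $\{\delta|n|^{-1/p}n:n\in\mathbb Z^d\}$. Adve conjectured that a single critical value of $\delta$ separates uniqueness from infinite-dimensional non-uniqueness, and left the value open. We prove the conjecture. The critical value is $1/\sqrt2$ for every $d\ge2$ and every $p$. We also extend the Kulikov–Nazarov–Sodin uniqueness theorem and Lysen's decay transfer theorem to all dimensions.

## 1. Results

Throughout, $1<p,q<\infty$, $1/p+1/q=1$, $\mathcal S=\mathcal S(\mathbb R^d)$, and $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$. For $\Lambda,M\subset\mathbb R^d$ put
$$\mathcal N(\Lambda,M)=\{f\in\mathcal S: f|_\Lambda=0,\ \hat f|_M=0\}.$$
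The basic examples are
$$A=\{\delta|n|^{-1/q}n:n\in\mathbb Z^d\},\qquad B=\{\delta|n|^{-1/p}n:n\in\mathbb Z^d\},$$
where $n=0$ gives the origin. For $d=1$, $p=2$, $\delta=1$ these are the nodes $\pm\sqrt n$ of Radchenko and Viazovska [RV].

### Previous results

For $d=1$, Kulikov, Nazarov and Sodin [KNS] proved that $\mathcal N(A,B)$ is zero below $\delta_{\rm crit}=(p^{1/p}q^{1/q}/2)^{1/2}$ and infinite-dimensional above it. Improving on Ramos and Sousa [RSo], Lysen [L] proved a sharp *decay transfer* theorem on the line: decay of $f,\hat f$ on sufficiently dense discrete sets implies the same decay everywhere, up to a polynomial factor.

For $d\ge2$, the first discrete uniqueness pairs are due to Ramos and Stoller [RSt] and Viazovska [V]. The best result I know for $A,B$ is due to Adve [A, Corollary 1.7]: $\mathcal N(A,B)$ is zero for sufficiently small $\delta$ and infinite-dimensional for sufficiently large $\delta$, with unspecified constants depending on $p,d$. After describing the one-dimensional threshold, he writes [A, §1.3]:

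> We believe the analogous statement holds in all dimensions, but we are unsure what the exact value of $\delta_{\rm crit}$ should be.

The sets are not nested as $\delta$ varies, so even the existence of a threshold needs proof.

### New results

**Theorem 1.** *Let $d\ge2$.*

1. *If $\delta<1/\sqrt2$, then $\mathcal N(A,B)=\{0\}$.*
2. *If $\delta>1/\sqrt2$, then $\mathcal N(A,B)$ is infinite-dimensional. Moreover, the range of $f\mapsto(f|_A,\hat f|_B)$ on $\mathcal S$ has finite codimension in the space of pairs of rapidly decreasing sequences.*

Part 1 follows from a general decay transfer theorem. Let $\mathcal E_\sigma$ be the space of bounded functions with spectrum in $\{|\xi|\le\sigma\}$. Equivalently, these are the entire functions with $|g(x+iy)|\le Ce^{2\pi\sigma|y|}$, and one may take $C=\sup_{\mathbb R^d}|g|$.

Call $\Lambda$ **$(p,\sigma)$-sampling** if every sequence $|x_j|\to\infty$ has a subsequence for which there is a set $\Gamma$ such that:

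- each point of $\Gamma$ is a limit of points $\gamma_j\in|x_j|^{p-1}(\Lambda-x_j)$;
- no nonzero function in $\mathcal E_\sigma$ vanishes on $\Gamma$.

**Theorem 2.** *Let $d\ge1$, let $\Lambda$ be $(p,\sigma)$-sampling, and let $M$ be $(q,\tau)$-sampling. Let $a,b>0$ satisfy $\tau^{-p}<a/b<\sigma^q$. If $f\in\mathcal S$ satisfies*
$$|f(x)|\le Ce^{-a|x|^p},\qquad |\hat f(\xi)|\le Ce^{-b|\xi|^q}\tag{1}$$
*for $x\in\Lambda$ and $\xi\in M$, then (1) holds on all of $\mathbb R^d$ with another constant $C$. Consequently, $\mathcal N(\Lambda,M)=\{0\}$ whenever $\sigma^{1/p}\tau^{1/q}>1$.*

**Corollary 3.** *Suppose that*
$$r_\Lambda=\limsup_{|x|\to\infty}|x|^{p-1}\operatorname{dist}(x,\Lambda),\qquad r_M=\limsup_{|\xi|\to\infty}|\xi|^{q-1}\operatorname{dist}(\xi,M)$$
*are finite and $r_\Lambda^{1/p}r_M^{1/q}<1/4$. Then $\mathcal N(\Lambda,M)=\{0\}$. For $p=q=2$, the constant $1/4$ is optimal in every dimension.*

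For $d=1$ this is the uniqueness theorem of [KNS] for Schwartz functions. For $d\ge2$, the corresponding result [A, Theorem 1.6] requires smooth images of lattices and an unspecified small constant.

The endpoint $\delta=1/\sqrt2$ is not part of Adve's conjecture and is not decided here.

### Methods

The uniqueness proof follows the key idea of [L]: treat small values as zeros, and let the decay rates of $f$ and $\hat f$ improve each other. Lysen creates the zeros by subtracting an interpolant built from a one-variable canonical product. We instead rescale at a weighted maximum, so that small values become zeros of a limit function. The use of limit sets is Beurling's.

For non-uniqueness we use the group generated by unimodular multipliers equal to $1$ on the nodes. Such groups appear, with quadratic phases, in [RV, RaS]. We show that all its phase-space orbits accumulate at the origin. This gives a parametrix that shrinks phase-space supports, in the spirit of [A].

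## 2. Decay transfer and uniqueness

**Lemma 4.** *Under the hypotheses of Theorem 2, (1) holds everywhere with some positive constants in place of $a,b$.*

*Proof.* First, for all large $r$ and all $g\in\mathcal E_{\sigma r^{p-1}}$,
$$\sup_{\mathbb R^d}|g|\le C\sup_{\Lambda\cup\{|x|<r\}}|g|.\tag{2}$$
Otherwise there are $r_j\to\infty$ and $g_j$ of supremum $1$ for which the supremum on the right tends to $0$. Choose $x_j$ with $|g_j(x_j)|\ge1/2$. Eventually $|x_j|\ge r_j$, so the functions $g_j(x_j+|x_j|^{1-p}\,\cdot)$ form a normal family in $\mathcal E_\sigma$. A subsequential limit is nonzero and vanishes on $\Gamma$, a contradiction.

Fix $\sigma_1<\sigma$ and $\tau_1<\tau$ with $\sigma_1^q\tau_1^p>1$. Fix $\epsilon>0$ with $\sigma_1+2\epsilon\le\sigma(1-\epsilon)^{p-1}$. Choose $\varphi\in\mathcal S$ with $\varphi(0)=1$ and with $\hat\varphi\ge0$ supported in the unit ball. Then $|\varphi|\le1$, and $|\varphi(y)|\le e^{-1}$ for $|y|\ge L$, say.

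For large $r$ put
$$N=r^{p-1},\qquad m=\lfloor\epsilon^2r^p/L\rfloor,\qquad \psi(y)=\varphi(\epsilon Ny)\,\varphi(\epsilon Ny/m)^m.$$
Then $\psi\in\mathcal E_{2\epsilon N}$, and $|\psi(y)|\le e^{-m}$ for $|y|\ge\epsilon r$.

Write $f=g+h$ with $\hat g=\hat f\,1_{|\xi|\le\sigma_1N}$, so that $|g|\le\|\hat f\|_1$. For $|x|\ge r$, apply (2) with radius $(1-\epsilon)r$ to $g\,\psi(\cdot-x)$. Using $g=f-h$ and the hypothesis on $\Lambda$, we get
$$|f(x)|\le Ce^{-cr^p}+C\sup_y|h(y)\varphi(\epsilon N(y-x))|.$$
Bound the supremum by the Sobolev inequality $\|H\|_\infty^2\le C\sum_{|\gamma|\le d}N^{d-2|\gamma|}\|\partial^\gamma H\|_2^2$. Integration in $x$ and Plancherel's theorem give
$$\int_{r\le|x|\le2r}|f|^2\le Ce^{-cr^p}+C\int_{|\xi|>\sigma_1r^{p-1}}\Big(\frac{|\xi|}{r^{p-1}}\Big)^{2d}|\hat f|^2.$$

Let $\mu_n=\int|x|^{pn}|f|^2$ and $\nu_n=\int|\xi|^{qn}|\hat f|^2$. Multiply the last inequality by $nr^{pn-1}$ and integrate over large $r$. For $n\ge2d$ this gives the first inequality below, and the second is symmetric:
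$$\mu_n\le C^nn!+C\sigma_1^{-qn}\nu_n,\qquad \nu_n\le C^nn!+C\tau_1^{-pn}\mu_n.$$
Here $C$ is independent of $n$. The moments are finite and $\sigma_1^q\tau_1^p>1$, so $\mu_n+\nu_n\le C_1^nn!$ for large $n$. Hence $e^{c|x|^p}|f|^2$ and $e^{c|\xi|^q}|\hat f|^2$ are integrable for some $c>0$.

Finally, a bounded Lipschitz function satisfies $|f(x)|^{d+2}\le C\int_{|y-x|\le1}|f|^2$. This gives the pointwise bounds. ∎

**Lemma 5.** *Let $\Lambda$ be $(p,\sigma)$-sampling and $0<a<\sigma^qb$. Suppose $|f(x)|\le Ce^{-c|x|^p}$ for some $c>0$ and $|\hat f(\xi)|\le Ce^{-b|\xi|^q}$ everywhere. If $|f|e^{a|x|^p}$ is bounded on $\Lambda$, it is bounded on $\mathbb R^d$.*

*Proof.* Put $b'=a\sigma^{-q}<b$. By Fourier inversion, $f$ is entire and
$$|f(x+iy)|\le Ce^{W(|y|)},\qquad W(Y)=\sup_{s\ge0}(2\pi sY-b's^q).$$

Let $w_n$ be the convex $C^1$ function that equals $a|x|^p$ for $|x|\le n$ and is affine in $|x|$ beyond. The function $|f|e^{w_n}$ attains its maximum $m_n$ at some $x_n$. If the lemma fails, then $m_n\to\infty$ and $r=|x_n|\to\infty$. Put
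$$N=r^{p-1},\qquad \ell=\nabla w_n(x_n),\qquad F(z)=f(x_n+z)/f(x_n).$$
Then $|\ell|\le paN$. By convexity of $w_n$,
$$|F(x)|\le e^{-\ell\cdot x}\quad(x\in\mathbb R^d),\qquad |F(x)|\le Cm_n^{-1}e^{-\ell\cdot x}\quad(x\in\Lambda-x_n).\tag{3}$$

Define $Y$ by $2\pi Y=qb'(\sigma N)^{q-1}$, so that $Y$ is a constant multiple of $r$. The supremum defining $W(Y)$ is attained at $s=\sigma N$, whence $W(Y)+ar^p=2\pi\sigma NY$. Since $|f(x_n)|\ge m_ne^{-ar^p}$, for large $n$ we have
$$|F(x+iy)|\le e^{2\pi\sigma NY}\qquad(|y|=Y).$$

Fix a real $x$ and a real unit vector $e$. The subharmonic function $\log|F(x+(s+it)e)|$ is bounded above in the strip $0\le t\le Y$. On the boundary it is at most
$$-(1-t/Y)\,\ell\cdot(x+se)+2\pi\sigma Nt.$$
This expression is harmonic and has linear growth in the strip. By Phragmén–Lindelöf, the inequality holds inside. Therefore $G_n(z)=F(z/N)e^{\ell\cdot z/N}$ satisfies
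$$\log|G_n(x+iy)|\le2\pi\sigma|y|+\frac{pa|x||y|}{NY}\qquad(|y|\le NY).$$
A subsequence converges locally uniformly to some $G\in\mathcal E_\sigma$ with $G(0)=1$. By (3), $G$ vanishes on $\Gamma$, a contradiction. ∎

*Proof of Theorem 2.* Choose $\gamma>1$ with $\gamma a<\sigma^qb$ and $\gamma b<\tau^pa$. By Lemma 4, (1) holds globally with exponents $(ta,tb)$ for some $t\in(0,1]$. Lemma 5, applied to $f$ and to $\hat f$, replaces $t$ by $\min(1,\gamma t)$. After finitely many steps, $t=1$.

Now let $\sigma^{1/p}\tau^{1/q}>1$ and $f\in\mathcal N(\Lambda,M)$. Then (1) holds globally with $a,b$ arbitrarily large. For a unit vector $e$, the function $s\mapsto\int_{x\cdot e=s}f$ has Fourier transform $s\mapsto\hat f(se)$. These two functions are $O(e^{-T|s|^p})$ and $O(e^{-T|s|^q})$ respectively, for every $T$. By Morgan's theorem [M] they vanish, so $f=0$. ∎

*Proof of Corollary 3.* Along a subsequence, $|x_j|^{p-1}(\Lambda-x_j)$ converges in the Kuratowski sense to a set of covering radius at most $r_\Lambda$. Beurling's theorem (see [OU]) says that a set of covering radius less than $1/(4\sigma)$ is a uniqueness set for $\mathcal E_\sigma$. So $\Lambda$ is $(p,\sigma)$-sampling whenever $4\sigma r_\Lambda<1$. The same holds for $M$, and Theorem 2 applies.

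For optimality, take $f(x)=e^{-\pi\cos\theta|x|^2}\sin(\pi\sin\theta\,|x|^2)$ with $0<\theta<\pi/2$. Its Fourier transform has the same form with a phase shift in the sine. Both zero sets are unions of spheres, with $r_\Lambda=r_M=1/(4\sin\theta)$. Sufficiently fine discrete subsets have the same constants. Let $\theta\to\pi/2$. ∎

*Proof of Theorem 1, part 1.* Put
$$\Phi(x)=\delta^{-p}|x|^{p-1}x,\qquad\Psi(\xi)=\delta^{-q}|\xi|^{q-1}\xi.$$
Then $A=\Phi^{-1}(\mathbb Z^d)$, $B=\Psi^{-1}(\mathbb Z^d)$, and
$$D\Phi(x)=\delta^{-p}|x|^{p-1}\big(\mathrm{Id}+(p-1)\omega\omega^{T}\big),\qquad\omega=x/|x|.\tag{4}$$

Given $|x_j|\to\infty$, pass to a subsequence with $x_j/|x_j|\to\omega$ and $\Phi(x_j)\to\theta$ modulo $\mathbb Z^d$. The maps $y\mapsto\Phi(x_j+|x_j|^{1-p}y)-\Phi(x_j)$ converge in $C^1_{\rm loc}$ to $D\Phi(\omega)$. So we may take $\Gamma=D\Phi(\omega)^{-1}(\mathbb Z^d-\theta)$.

By (4), the nonzero vectors of the dual lattice $D\Phi(\omega)\mathbb Z^d$ have length at least $\delta^{-p}$. Hence $\Gamma$ is a uniqueness set for $\mathcal E_\sigma$ if $2\sigma<\delta^{-p}$: multiply by a Schwartz function with small spectrum and use Poisson summation.

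Thus $A$ is $(p,\sigma)$-sampling for $2\sigma<\delta^{-p}$, and likewise $B$ is $(q,\tau)$-sampling for $2\tau<\delta^{-q}$. If $\delta^2<1/2$, we can arrange $\sigma^{1/p}\tau^{1/q}>1$. ∎

## 3. From orbits to non-uniqueness

For $k\in\mathbb Z^d$ define homeomorphisms of $\mathbb R^{2d}$, called *shears*, by
$$\alpha_k(x,\xi)=(x,\ \xi+D\Phi(x)k),\qquad\beta_k(x,\xi)=(x+D\Psi(\xi)k,\ \xi).$$
They commute with the dilations $\Delta_R(x,\xi)=(R^{1/p}x,R^{1/q}\xi)$. Put $\rho(x,\xi)=\max(|x|^p,|\xi|^q)$, so that $\rho\circ\Delta_R=R\rho$.

A word in the shears is *admissible* at $z$ if, starting from $z$, each $\alpha_k$ is applied where $x\ne0$ and each $\beta_k$ where $\xi\neq0$. This is an open condition, and the word is then real-analytic near $z$. An inadmissible letter fixes the point it is applied to. So every point of an orbit is reached by an admissible word.

**Proposition 6.** *If $d\ge2$ and $\delta^2>1/2$, every orbit of the group generated by the shears has $0$ in its closure.*

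We prove this in Section 4. Here we deduce Theorem 1, part 2. Let
$$I=\{f\in\mathcal S:f|_A=0\},\qquad J=\{f\in\mathcal S:\hat f|_B=0\}.$$

### 3.1. Quantizing the shears

Multiply $\Phi,\Psi$ by a smooth real cutoff that vanishes near $0$ and equals $1$ outside the open ball of radius $\delta$. Call the results $\tilde\Phi,\tilde\Psi$. Let $U_k$ be multiplication by $e^{2\pi ik\cdot\tilde\Phi}$, and let $V_k$ be the Fourier multiplier $e^{-2\pi ik\cdot\tilde\Psi}$. These operators are unitary and continuous on $\mathcal S$, and
$$(1-U_k)\mathcal S\subset I,\qquad(1-V_k)\mathcal S\subset J.$$

For a word $g$, replace $\alpha_k,\beta_k$ by $U_k,V_k$ to obtain an operator $W_g$. Let $W_0=1,W_1,\dots,W_n=W_g$ be the successive partial products. Let $P_g$ be the sum of $W_{j-1}-W_j$ over the $\alpha$-steps, and $Q_g$ the sum over the $\beta$-steps. Then
$$1-W_g=P_g+Q_g,\qquad P_g\mathcal S\subset I,\qquad Q_g\mathcal S\subset J.\tag{5}$$

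Define the tail function
$$t_f(S)=\|f1_{|x|^p>S}\|_2+\|\hat f1_{|\xi|^q>S}\|_2.$$
A function $f\in L^2$ is Schwartz exactly when $t_f$ decreases rapidly. For $c\in C_c^\infty(\mathbb R^{2d})$ and $R\ge1$, put
$$\mathrm{Op}_R(c)f(x)=\int c(R^{-1/p}x,R^{-1/q}\xi)\,\hat f(\xi)\,e^{2\pi ix\cdot\xi}\,d\xi.$$
After the substitution $x=R^{1/p}X$, this is standard semiclassical quantization with $h=1/(2\pi R)$.

A family $T_R$ is *negligible* if it is $O(R^{-N})$ from $L^2$ to each Schwartz seminorm, for every $N$. It is *localized* in a compact set $Z$ if it is uniformly bounded on $L^2$ and $(1-\mathrm{Op}_R(c))T_R$ is negligible whenever $c=1$ near $Z$. We use the same terms for families of functions.

We use the following standard facts of semiclassical calculus [Z, Chapters 4, 8, 11].

- **(S1)** $\mathrm{Op}_R(c)$ is localized in $\operatorname{supp}c$. If $T_R$ is localized in $Z$ and $c=0$ near $Z$, then $\mathrm{Op}_R(c)T_R$ is negligible. Families of functions localized in disjoint sets are asymptotically orthogonal.
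- **(S2)** If $T_R$ is localized in $Z\subset\{\rho<\eta\}$, then $t_{T_Rf}(S)\le C_NS^{-N}\|f\|_2$ for all $S\ge\eta R$ and all $N$.
- **(S3)** If $T_R$ is localized in $Z$ and $g$ is admissible on $Z$, then $W_gT_R$ is localized in $gZ$.

Fact (S3) is Egorov's theorem, applied one letter at a time. Indeed, away from $X=0$ and for large $R$, the operator $U_k$ is multiplication by $e^{ik\cdot\Phi(X)/h}$, whose canonical map is $\alpha_k$. The operator $V_k$ has the same form on the Fourier side.

### 3.2. A parametrix

Choose $\chi\in C_c^\infty(\{\rho<2\})$ equal to $1$ on $\{\rho\le1\}$. By Proposition 6 and compactness, we can write $\chi-\chi\circ\Delta_2=\sum_ic_i$, a finite sum of smooth symbols supported in $\{1/2\le\rho\le2\}$, in such a way that for each $i$ some word $g_i$ is admissible on $\operatorname{supp}c_i$ and maps it into $\{\rho<1/8\}$.

With $R$ running over $2,4,8,\dots$, define
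$$P=\sum_{R,i}P_{g_i}\mathrm{Op}_R(c_i),\qquad Q=\sum_{R,i}Q_{g_i}\mathrm{Op}_R(c_i),\qquad K=\mathrm{Op}_1(\chi)+\sum_{R,i}W_{g_i}\mathrm{Op}_R(c_i).$$

Take a product cutoff $c'(x)c''(\xi)$, with factors valued in $[0,1]$, equal to $1$ on $\{\rho\le1/4\}$ and supported in $\{\rho<1/2\}$. Its quantization changes $f$ by at most $t_f(R/4)$ in $L^2$. So (S1) gives
$$\|\mathrm{Op}_R(c_i)f\|_2\le Ct_f(R/4)+C_NR^{-N}\|f\|_2.\tag{6}$$
For $f\in\mathcal S$ the three series converge in $\mathcal S$, by (6), (S1) and the polynomial bounds for $\mathrm{Op}_R(c):L^2\to\mathcal S$. By (5) and telescoping,
$$1-K=P+Q,\qquad P\mathcal S\subset I,\qquad Q\mathcal S\subset J.$$

Use (S2) and (S3) for $R\le8S$, and (6) for $R>8S$. For $S\ge1$ we obtain
$$t_{Kf}(S)\le C\sum_{R>8S}t_f(R/4)+C_NS^{-N}\|f\|_2.$$
Put $m_f(S)=\sup_{T\ge S}T^st_f(T)$. Since $R/4>2S$ in the sum, we can fix $s\geq 1$ so large that
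$$m_{Kf}(S)\le\tfrac14m_f(S)+C_NS^{-N}\|f\|_2\qquad\text{for all }N.\tag{7}$$

Let $\mathcal X$ be the Banach space with norm $\|f\|_{\mathcal X}=\|f\|_2+m_f(1)$. It embeds compactly in $L^2$. The same splitting of the series shows that $P$ and $Q$ are bounded on $\mathcal X$. Also, (6) gives $\|Kf\|_2\le\frac14m_f(1)+C\|f\|_2$. Hence
$$\|Kf\|_{\mathcal X}\le\tfrac12\|f\|_{\mathcal X}+C\|f\|_2.$$
So for $0\le\theta\le1$ the operator $1-\theta K$ has closed range and finite-dimensional kernel. The index is constant along this path, so $1-K$ is Fredholm on $\mathcal X$.

If $\phi\in\mathcal X$ and $(1-K)\phi\in\mathcal S$, then (7) gives $m_\phi(S)\le\frac14m_\phi(S)+O(S^{-N})$ for all $N$. Thus $\phi\in\mathcal S$. It follows that $\mathcal S\cap(1-K)\mathcal X\subset I+J$, so **$I+J$ has finite codimension in $\mathcal S$**.

Given rapidly decreasing data on $A$ and $B$, use bumps of polynomially small radii to choose $f_1,f_2\in\mathcal S$, linearly in the data, with $f_1|_A$ and $\hat f_2|_B$ as prescribed. If $f_1-f_2=g+h$ with $g\in I$ and $h\in J$, then $f_1-g=f_2+h$ interpolates both sets of data. This proves the assertion about the range.

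### 3.3. The kernel is infinite-dimensional

Fix a small $\eta\in(0,1)$. Call a word *good* at $z\in\{\rho=1\}$ if it is admissible, ends in $\{\rho<\eta\}$, and never returns to $z$. This is an open condition on $z$, and a shortest word taking $z$ into $\{\rho<\eta\}$ is good.

So the connected set $\{\rho=1\}$ is covered by two open sets: the points having a good word whose first step is some $\alpha_k$, and those having one whose first step is some $\beta_k$. The first set contains the points with $\xi=0$, and the second contains those with $x=0$. Hence some point $z=(x_0,\xi_0)$ has good words $g$ and $g'$ of the two respective kinds.

Let $u_R$ be the $L^2$-normalization of
$$e^{2\pi iR^{1/q}\xi_0\cdot x}\,e^{-\pi R|R^{-1/p}x-x_0|^2}.$$
This family is localized at $z$. Since $|x_0|=1$ or $|\xi_0|=1$,
$$|\langle\phi,u_R\rangle|\le t_\phi(R/2)+C_NR^{-N}\|\phi\|_2.\tag{8}$$
Put
$$v_R=R^{-s}(P_g-P_{g'})u_R,\qquad e_R=R^{-s}(W_{g'}-W_g)u_R.$$
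By (5), $v_R\in I$ and $v_R-e_R\in J$. By (S1)–(S3), for large $R$,
$$\|e_R\|_{\mathcal X}\le6\eta^s,\qquad\|v_R\|_{\mathcal X}\le C_\eta,\qquad\|v_R\|_2\le C_\eta R^{-s},\qquad R^s\langle v_R,u_R\rangle\to1.$$
The limit holds because $u_R$ occurs once in $P_gu_R$ and not at all in $P_{g'}u_R$, while all other terms are localized away from $z$.

Let $n=1+\operatorname{codim}(1-K)\mathcal X$. Choose $R_1\ll\dots\ll R_n$, with $R_1$ arbitrarily large, so that the matrix $\big(R_j^s\langle v_{R_i},u_{R_j}\rangle\big)$ is entrywise within $1/(2n)$ of the identity. For $i>j$ this uses the $L^2$ bound on $v_{R_i}$, and for $i<j$ it uses (8).

There are coefficients with $\max|\lambda_i|=1$ such that
$$\sum_i\lambda_ie_{R_i}=(1-K)\phi,\qquad\|\phi\|_{\mathcal X}\le C\eta^s,$$
where $C$ is independent of $\eta$. As shown above, $\phi\in\mathcal S$. Therefore
$$f=\sum_i\lambda_iv_{R_i}-P\phi=\sum_i\lambda_i(v_{R_i}-e_{R_i})+Q\phi$$
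lies in $I\cap J$, and $\|f\|_{\mathcal X}\le C_\eta'$. Choose $j$ with $|\lambda_j|=1$. If $\eta$ was fixed small enough, (8) gives
$$R_j^s|\langle f,u_{R_j}\rangle|\ge\tfrac12-C'\eta^s\ge\tfrac14.$$
If $I\cap J$ were finite-dimensional, these functions $f$ would stay bounded in $\mathcal S$ as $R_1\to\infty$. By (8), the left side would then tend to $0$. So $I\cap J=\mathcal N(A,B)$ is infinite-dimensional. ∎

## 4. Proof of Proposition 6

Exchanging $x$ and $\xi$ if necessary, assume $p\ge2\ge q$. The group of shears is normalized by $z\mapsto-z$ and by simultaneous permutations of the coordinates of $x$ and $\xi$.

**Lemma 7.** *There is a constant $C_0$ with the following property. Let $x\ne0$, $\xi\ne0$, $\tau\in\mathbb R$ and $\eta>0$. Then the orbit of $(x,\xi)$ contains a point $(x',\xi')$ with*
$$|x_1'|\le C_0(|x_1|+|\xi_2|)+\eta,\qquad|x_2'-\tau|<\eta,\qquad|x_j'-x_j|<\eta\quad(j\ge3).$$

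*Lemma 7 implies Proposition 6.* For $x\ne0$, the shears $\alpha_k$ move $\xi$ through a coset of a lattice of covering radius $O(|x|^{p-1})$, by (4). So it suffices to find orbit points with $x$ nonzero and arbitrarily small.

Any nonzero orbit contains a point with $x\neq0$ and $\xi\ne0$. Apply the lemma with small $\tau>0$ and $\eta=\tau/2$. Then $x_2'$ is nonzero and $O(\tau)$, and $x'$ stays bounded as $\tau\to0$. If $x_1'\ne0$, the shear $\alpha_{e_2}$ changes $\xi_1'$ by
$$(p-1)\delta^{-p}|x'|^{p-3}x_1'x_2',$$
which is nonzero and $O(\tau)$. A power of this shear makes $\xi_1'$ nonzero and $O(\tau)$. We then apply the lemma again with the indices $1,2$ exchanged.

Whether or not $x_1'=0$, we obtain a nonzero position arbitrarily close to $(0,0,x_3,\dots,x_d)$. Repeat with the index pairs $(1,3),\dots,(1,d)$, first making $\xi$ nonzero by some $\alpha_k$ when necessary. ∎

To prove Lemma 7, put $\alpha=\alpha_{e_1}$ and $\beta=\beta_{e_2}$. Let $F$ be the abstract free group on $\alpha,\beta$, acting on $\mathbb R^{2d}$. A *syllable* of a reduced word is a maximal power of one generator.

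The plane $L=\{(ue_2,ve_1):u,v\in\mathbb R\}$ is invariant, and on it
$$\alpha(u,v)=(u,\ v+\delta^{-p}|u|^{p-1}),\qquad\beta(u,v)=(u+\delta^{-q}|v|^{q-1},\ v).$$
At $x=ue_2\ne0$, the Hessian of $x_1|x|^{p-1}$ has only its $(1,2)$ and $(2,1)$ entries nonzero. The same holds for $\xi_2|\xi|^{q-1}$ at $\xi=ve_1\ne0$. This gives:

**(D)** If $g\in F$ is admissible at a point of $L$, then $Dg$ is block diagonal there. It acts on $(x_2,\xi_1)$ by the Jacobian of $g|_L$, on $(x_1,\xi_2)$ by the same matrix, and on the other coordinates by the identity.

Let $z_0=(0,e_1)\in L$, which is fixed by $\alpha$. The *axes* are the lines $u=0$ and $v=0$ in $L$. There are two cases.

### Case 1: some $g\in F\setminus\langle\alpha\rangle$ maps $z_0$ to an axis

Choose such a $g$ with the fewest syllables. Its first step is a power of $\beta$, and the points between its syllables are off the axes. So $h=g^{-1}$ is admissible at $gz_0$. After a dilation, $h$ maps a point
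$$z_*=(0,\pm e_1)\quad\text{or}\quad z_*=(\pm e_2,0)$$
to $(0,ve_1)$ with $v>0$. In these two subcases put, respectively,
$$Z(\lambda)=z_*+\lambda(0,e_2)\quad\text{or}\quad Z(\lambda)=z_*+\lambda(e_1,0).$$
Write $hZ(\lambda)=(X(\lambda),\Xi(\lambda))$. Both components are analytic near $0$ and take values in $\operatorname{span}(e_1,e_2)$.

**Step 1: $X\not\equiv0$.** Let $y_0=0$ and let $y_1$ be the nonzero component of $Z(\lambda)$. The $n$ syllables of $h$ give a recursion
$$y_{j+1}=y_{j-1}+c_j\nabla\phi_j(y_j),\qquad X=y_{n+1}.$$
Here $c_j\ne0$ and $\phi_j(y)=(e\cdot y)(y\cdot y)^{(r_j-1)/2}$, where $(e,r_j)$ alternates between $(e_1,p)$ and $(e_2,q)$.

For $y\in\mathbb C^2$ use the coordinates $y^\pm=y\cdot(e_1\pm ie_2)$. Then $y\cdot y=y^+y^-$, $|e^\pm|=1$, and
$$(\nabla\phi_j)^\pm=\tfrac12(y^+y^-)^{(r_j-1)/2}\Big((r_j+1)e^\pm+(r_j-1)e^\mp\frac{y^\pm}{y^\mp}\Big).$$
Let $\lambda$ approach the point $\lambda_*\in\{i,-i\}$ where $y_1^-=0$, and put $\epsilon=|y_1^-/y_1^+|\to0$. Define
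$$N_1=|y_1^+y_1^-|^{1/2},\qquad N_{j+1}=N_j^{r_j-1}\epsilon^{-1/2}.$$
Since $(p-1)(q-1)=1$, we have $N_{j+1}/N_{j-1}=\epsilon^{-r_j/2}\to\infty$. By induction, the gradient term dominates in the recursion and
$$|y_j^\pm|\asymp N_j\epsilon^{\mp1/2}.$$
This holds for every choice of branches, because the exponents are real. In particular, $y_{n+1}\ne0$ for $\lambda\ne\lambda_*$ near $\lambda_*$.

The germs $y_j$ at $0$ continue analytically along a path to such a $\lambda$. Indeed, for $1\le j\le n$ the function $y_j\cdot y_j$ is nonzero at $0$. Its zeros are therefore isolated, and we can successively perturb the path to avoid them. Hence $X\not\equiv0$.

**Step 2: the leading term of $X$.** The map $h$ takes the half-axis through $z_*$ into $\{u=0\}$. So the first row of the Jacobian of $h|_L$ at $z_*$ has the form $(\nu,0)$ in the first subcase and $(0,\nu)$ in the second. By (D), $X'(0)=0$.

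By Euler's identity, the shears preserve the one-form $\frac1p\,x\cdot d\xi-\frac1q\,\xi\cdot dx$. This form vanishes along $Z$, so $qX\cdot\Xi'=p\,\Xi\cdot X'$. Comparing lowest-order terms shows that the leading coefficient of $X$ is orthogonal to $\Xi(0)=ve_1$. Thus
$$X(\lambda)=\gamma\lambda^me_2+O(\lambda^{m+1}),\qquad\gamma\ne0,\quad m\ge2.$$

**Step 3: proof of Lemma 7 in Case 1.** Fix $\mu\ge0$. Let $R\to\infty$, and put $\varepsilon=R^{-1/p}$ and $\lambda=(\mu\varepsilon)^{1/m}$. A single shear moves $(x,\xi)$ to within $O(1)$ of $\Delta_RZ(\lambda)$: some $\alpha_k$ in the first subcase, and some $\beta_k$ in the second.

In the second subcase we can also ensure that $x_3,\dots,x_d$ change by less than $\eta/2$. Indeed, for any lattice $\Gamma$, the image of $\operatorname{span}(e_1,e_2)$ in $\mathbb R^d/\Gamma$ is totally bounded. So the points of $\Gamma$ within $\eta/2$ of this plane come within a bounded distance of every point of the plane.

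Since $R^{-1/q}\le\varepsilon$, the new point is $\Delta_R(Z(\lambda)+\zeta)$ with $\zeta=O(\varepsilon)$. Apply $h$. The resulting position is
$$x'=\varepsilon^{-1}\big(X(\lambda)+\pi_xDh(z_*)\zeta\big)+o(1),$$
where $\pi_x$ is the projection to the position variable. By (D) and Step 2, in the first subcase
$$x'=(\nu x_1,\ \nu x_2+\gamma\mu,\ x_3,\dots,x_d)+o(1).$$
In the second subcase
$$x'=(\nu'\xi_2,\ \nu'\xi_1+\gamma\mu,\ \tilde x_3,\dots,\tilde x_d)+o(1),$$
where $\nu'=\nu\lim R^{1/p-1/q}\in\{0,\nu\}$ and $|\tilde x_j-x_j|<\eta/2$.

Conjugating by $z\mapsto-z$ changes the sign of $\gamma$ and preserves $\nu$. So the second coordinate can approach any prescribed real number, as required.

### Case 2: no $g\in F\setminus\langle\alpha\rangle$ maps $z_0$ to an axis

We construct nontrivial elements of $F$ that tend to the identity near $z_0$.

**Step 1: a Euclidean algorithm.** Put $\kappa=\delta^2>1/2$. Call the dilation orbits in $L\setminus\{0\}$ *rays*. The functions
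$$t_\alpha=\delta^pv/|u|^{p-1},\qquad t_\beta=\delta^qu/|v|^{q-1}$$
parametrize the rays in the half-planes $\pm u>0$ and $\pm v>0$ respectively. Each generator adds $1$ to its own coordinate, and $|t_\alpha|^{1/p}|t_\beta|^{1/q}=\kappa$.

Starting at $z_0$, apply powers of $\beta,\alpha,\beta,\dots$ in turn. At each step, subtract from the relevant coordinate a nearest *nonzero* integer $k_j$. Let $s_j$ and $t_j=s_j-k_j$ be the values of that coordinate before and after step $j$. Let $g_j$ be the word formed by the first $j$ steps. With $r_j=q$ for odd $j$ and $r_j=p$ for even $j$, we have
$$s_1=0,\qquad|t_j|^{1/r_j}|s_{j+1}|^{1/r_{j+1}}=\kappa.\tag{9}$$

Suppose $|s_j|<1/2$ for all $j$. Then $|t_j|=1-|s_j|$, so $|s_{j+1}|$ is an increasing function of $|s_j|$ depending only on the parity of $j$. Since $s_1=0$, the odd and even subsequences of $|s_j|$ increase, to limits $s$ and $s'$. Multiplying the two limiting forms of (9) gives
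$$\kappa^2=\big(s(1-s)\big)^{1/q}\big(s'(1-s')\big)^{1/p}\le\tfrac14,$$
a contradiction.

So $|s_{j_0}|\ge1/2$ for some $j_0$. By (9) and induction,
$$|t_j|\le\tfrac12,\qquad|s_{j+1}|\ge\tfrac12(2\kappa)^{r_{j+1}}\ge\kappa\qquad(j\ge j_0).$$

**Step 2: bounded distortion.** For $j\ge j_0$, undoing step $j+1$ acts on nearby rays by
$$T_j(t)=\pm\kappa^{r_j}|t+k_{j+1}|^{1-r_j},\qquad T_j(t_{j+1})=t_j.$$
This map extends holomorphically to $|t-t_{j+1}|<1/4$, where $|T_j''/T_j'|\le4p$. Also $|T_j'(t_{j+1})|\le(r_j-1)/(2\kappa)$. Hence
$$|(T_i\circ\dots\circ T_{j-1})'(t_j)|\le p\,(2\kappa)^{i-j}\qquad(j_0\le i<j).$$

For a small fixed $r_0$, the derivative of each such composition on $|t-t_j|<r_0$ equals its value at the centre times $1+O(r_0)$. This follows by downward induction on $i$: the intermediate images have radii $O(r_0(2\kappa)^{i-j})$, so the variations of the logarithms of the derivatives sum to $O(r_0)$.

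Compose with the fixed analytic map induced by $g_{j_0}^{-1}$, and shrink $r_0$. Then $g_j^{-1}$ is admissible on the rays with $|t-t_j|<r_0$. It acts on them by a map $G_j$, with values in the coordinate $t_\beta$ on $\{v>0\}$. This map is holomorphic on the corresponding disc, and
$$G_j(t_j)=0,\qquad|G_j'/\epsilon_j-1|\le\tfrac12,\qquad\epsilon_j:=G_j'(t_j)\to0.$$

**Step 3: two noncommuting elements near the identity.** The $g_j$ are distinct reduced words whose first step is a power of $\beta$. Therefore
$$g_j^{-1}g_{j'}\notin\langle\alpha\rangle\qquad(j\ne j').\tag{10}$$
Pass to a subsequence of fixed parity along which $g_jz_0$ stays in one quadrant, $t_j\to t_\infty$, and $G_j/\epsilon_j\to G$ locally uniformly on $|t-t_\infty|<r_0$. Then $G$ is univalent and $G(t_\infty)=0$.

By (10) and the hypothesis of Case 2, the $t_j$ in this subsequence are distinct. Fix an index $i$ in it with $0<|t_i-t_\infty|<r_0/2$. The word $g_j^{-1}g_i$ acts near $t=0$ by $G_j\circ G_i^{-1}$. After division by $\epsilon_j$, these maps converge on a fixed disc to a univalent map that is *nonzero at $0$*.

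In the coordinate $t=t_\beta$ on $\{v>0\}$, the generator $\alpha$ acts by $t\mapsto t(1+c|t|^{p-1})^{1-q}$ with $c>0$. Rescaled by $\epsilon_j$, this map tends to the identity in $C^\infty$ on compact sets not containing $0$. Consequently, the words
$$h_j=(g_j^{-1}g_i)^{-1}\,\alpha\,(g_j^{-1}g_i)$$
are admissible on a fixed interval of rays around $t=0$, and act there by maps $H_j\to\mathrm{id}$ in $C^\infty$. By (10), no two of the $h_j$ commute in $F$.

With $m=\delta^{-q}v^q/q$ we have $du\wedge dv=dt\wedge dm$. Since $h_j|_L$ preserves area and commutes with dilations, it is given by
$$(t,m)\mapsto\big(H_j(t),\ m/H_j'(t)\big).$$
Thus $h_j|_L\to\mathrm{id}$ in $C^\infty$ on a fixed closed disc about $z_0$ in $L$. By (D), the derivative $N_j$ of $h_j$ in the directions normal to $L$ also tends to the identity in $C^\infty$ on this disc.

Write points as $(l,n)\in L\oplus L^\perp$ and conjugate $h_j$ by $(l,n)\mapsto(l,rn)$. For fixed $j$, as $r\to0$, the conjugates converge in $C^2$, for $l$ in the disc and $n$ bounded, to $(h_j(l),N_j(l)n)$. Choose two large indices and then a small $r$. We obtain noncommuting elements $f,g\in F$ which, in these linear coordinates, are as $C^2$-close to the identity as we wish on a ball of fixed radius about $z_0$.

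**Step 4: commutators.** We use the Zassenhaus argument, introduced for diffeomorphisms by Ghys [G]; see [ER] for a $C^2$ version on the line. Iterate
$$(f,g)\mapsto([f,g],[f,g^{-1}]).$$
Two noncommuting elements of a free group generate a free group of rank two, so each new pair is again noncommuting. Its members are nontrivial commutators, and hence lie outside $\langle\alpha\rangle$.

Suppose that on a ball, $f$ and $g$ are uniformly within $e$ of the identity and have second derivatives bounded by $M\ge1$, with $eM$ small. By interpolation, their first derivatives are within $C\sqrt{eM}$ of the identity. Hence $|f\circ g-g\circ f|\le Ce\sqrt{eM}$. On a ball whose radius is smaller by $Ce$, the new pair satisfies the same bounds with
$$e'=Ce\sqrt{eM},\qquad M'=CM.$$
Thus $e'M'=C^2(eM)^{3/2}$. If initially $M=1$ and $e$ is small enough, then $eM\to0$ and the total loss of radius is less than half the original radius.

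We obtain $f_n\in F\setminus\langle\alpha\rangle$ with $f_n\to\mathrm{id}$ in $C^1$ on a fixed neighbourhood of $z_0$ in $\mathbb R^{2d}$. Since $L$ is invariant, $\pi_xf_n(z_0)=\theta_ne_2$ with $\theta_n\to0$. By the hypothesis of Case 2, $\theta_n\ne0$.

**Step 5: proof of Lemma 7 in Case 2.** Given $\mu>0$, define $R$ by $R^{-1/p}=\varepsilon=|\theta_n|/\mu$. Some $\alpha_k$ moves $(x,\xi)$ to $\Delta_R(z_0+\zeta)$, where $\zeta=O(\varepsilon)$ and $\pi_x\zeta=\varepsilon x$. Since
$$f_n(z_0+\zeta)=f_n(z_0)+\zeta+o(\varepsilon),$$
applying $f_n$ gives
$$x'=x+\operatorname{sgn}(\theta_n)\,\mu e_2+o(1).$$
Conjugation by $z\mapsto-z$ gives the opposite sign.

This proves Lemma 7, and with it Proposition 6 and Theorem 1. ∎
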